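\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\IBMO}{\operatorname{I}(\BMO)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}

\title{The Sharp Converse of Dorronsoro's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
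\maketitle

\begin{abstract}
By Dorronsoro's theorem, the numbers that measure how far a Lipschitz map on $\R^d$ is from being affine on each dyadic cube form a Carleson sequence. We show that the converse fails for $d\ge2$ and find the exact loss. Every Carleson sequence, multiplied by $k^{-s}$ on the cubes of side $2^{-k}$, is majorised by the numbers of a Hilbert space valued Lipschitz map if and only if $s>1/6$ for $d=2$, and $s>1/4$ for $d\ge3$. For real valued functions the condition is $s>1/2$. As an application, sums of singular integrals of Lipschitz functions are not dense in $\IBMO$ for the Zygmund seminorm when $d\ge2$.
\end{abstract}

\section{Introduction}

The \emph{Zygmund class} $\Lambda_*$ consists of the continuous functions $f$ on $\R^d$ for which
\[
\|f\|_*=\sup_{x\in\R^d,\ h\neq0}\frac{|f(x+h)-2f(x)+f(x-h)|}{|h|}
\]
is finite. It contains the space $\IBMO$ of functions with gradient in $\BMO$, which in turn contains the Lipschitz functions. Strichartz \cite{Str} characterised $\IBMO$ by a Carleson condition on the second differences. Its closure in $\Lambda_*$ is given by a Carleson condition on the set where the second differences are large. This is due to Nicolau and Soler i Gibert \cite{NS} for $d=1$ and to Saksman and Soler i Gibert \cite{SS} in general. The closure of the Lipschitz functions on the line, asked for in \cite{NS}, has just been described by Hu and Zhou \cite{HZ} through a condition involving cancellation. Here we ask whether Lipschitz functions can be told from $\IBMO$ functions by the \emph{size} of their second order oscillation alone.

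Let $Q_0=[0,1)^d$, let $\cD_k$ be the set of its half open dyadic subcubes of side $2^{-k}$, and let $\cD=\bigcup_{k\ge0}\cD_k$. A cube $Q$ of side $\ell(Q)=2^{-k}$ has \emph{generation} $k(Q)=k$. We write $|E|$ for the measure of a set, $\chi_E$ for its indicator and $\fint_E$ for the mean over it. The constants in $\lesssim$ and $\simeq$ depend only on $d$ unless we say otherwise.

Let $H$ be $\R^m$ or $\ell^2$. For $F\colon\R^d\to H$ and a cube $Q$, put
\[
\beta_F(Q)=\frac1{\ell(Q)}\inf_{A\text{ affine}}\Big(\fint_Q|F-A|^2\Big)^{1/2}.
\]
A sequence $(a_Q)_{Q\in\cD}$ of non-negative numbers is a \emph{Carleson sequence}, with constant $C$, if
\[
\sum_{Q\subset S}a_Q^2|Q|\le C|S|,\qquad S\in\cD .
\]
A subset of $\cD$ is a \emph{Carleson family} if its indicator is a Carleson sequence. The following result \cite{Dor} is the standard quantitative form of Rademacher's theorem.

\begin{thmA}[J.~R.~Dorronsoro]\label{thm:D}
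If $F\in\IBMO$, or if $F\colon\R^d\to H$ is Lipschitz, then $(\beta_F(Q))$ is a Carleson sequence.
\end{thmA}

For $\IBMO$ nothing more can be said, since a series of compactly supported wavelets gives a function in $\IBMO$ whose $\beta$ numbers majorise any prescribed Carleson sequence. To pose the same question for Lipschitz maps, call an exponent $s\ge0$ \emph{admissible for $H$} if for every Carleson sequence $(a_Q)$ there is a Lipschitz map $F\colon\R^d\to H$ such that
\[
\beta_F(Q)\ge k(Q)^{-s}a_Q,\qquad Q\in\cD,\ k(Q)\ge1 .
\]
On the line $s=0$ is admissible for $\ell^2$ (see Section \ref{sec:prelim}), so Theorem \ref{thm:D} has a full converse. Our main result says that this fails in all other dimensions, and by exactly how much. Let
\[
s_2=\frac16,\qquad s_d=\frac14\quad(d\ge3).
\]

\begin{thm}\label{thm:main}
Let $d\ge2$. An exponent $s$ is admissible for $\ell^2$ if and only if $s>s_d$. Moreover, there is a Carleson family $\cF$ such that every Lipschitz map $F\colon\R^d\to\ell^2$ satisfies
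\begin{equation}\label{eq:liminf}
\liminf_{Q\in\cF,\ k(Q)\to\infty}k(Q)^{s_d}\beta_F(Q)=0 .
\end{equation}
\end{thm}

The answer is different for targets of small dimension, and in particular for real valued functions.

\begin{thm}\label{thm:low}
Let $1\le m<d$. An exponent $s$ is admissible for $\R^m$ if and only if $s>1/2$. Moreover, there is a Carleson family for which \eqref{eq:liminf} holds, with $1/2$ in place of $s_d$, for every Lipschitz map $F\colon\R^d\to\R^m$.
\end{thm}

Theorem \ref{thm:main} has a consequence for approximation in $\Lambda_*$. By a \emph{singular integral} we mean a Fourier multiplier $T$ whose symbol is homogeneous of degree zero and smooth away from the origin, such as the identity or a Riesz transform. For Lipschitz $g$, the formula $\nabla Tg=T\nabla g$ defines $Tg\in\IBMO$ up to an affine function. On the line, the Fefferman--Stein decomposition \cite{FS} writes every $\IBMO$ function as a Lipschitz function plus the Hilbert transform of another one. In higher dimensions no such statement holds, even approximately.

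\begin{thm}\label{thm:zyg}
Let $d\ge2$. There is $f\in\IBMO$ such that
\[
\|f-(T_1g_1+\dots+T_Ng_N)\|_*\ge1
\]
for every $N$, all singular integrals $T_j$ and all Lipschitz functions $g_j$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:low} are quantitative counterparts of the converse problem for Rademacher's theorem, with Carleson families in the role of null sets. For $m<d$ there are null sets that contain a point of differentiability of every Lipschitz map $\R^d\to\R^m$, by work of Preiss \cite{Pre} and of Preiss and Speight \cite{PS}. The negative half of Theorem \ref{thm:low} is close in spirit to the $\eps$-differentiability theorem of De Pauw and Huovinen \cite{DH}. For $m\ge d$ the qualitative converse is true in the plane \cite{ACP}, was announced in all dimensions by Cs\"ornyei and Jones, and was proved for measures in \cite{DR}. Theorem \ref{thm:main} shows that the quantitative converse is nevertheless false for every $m$. Other related works are Orponen's proof of Dorronsoro estimates by restriction to lines and hyperplanes \cite{Orp}, and the coarse tangent fields of David, Eriksson-Bique and Schul \cite{DES}. To our knowledge, neither the failure of the converse for $m\ge d$ nor the exponents $s_d$ have appeared before.

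The exponents can be guessed as follows. Take $K$ consecutive generations of cubes arranged in vertical columns, each generation having density $1/K$, and try to make a map oscillate on all of them. If it oscillates in the vertical variable only, the square of its vertical derivative is of size $K$. If the oscillation is cut off near the columns, the square of the horizontal derivative grows by a capacity, which is $1/K$ for $d=2$ and is $1$, up to a logarithm, for $d\ge3$. Within $n$ generations this pattern can be repeated $n/K$ times on nested horizontal slabs. The horizontal costs add up, but the vertical ones need not. Balancing the two gives $K=n^{2s_d}$.

For the necessity we turn this into an anisotropic form of Theorem \ref{thm:D}, and then increase a partial derivative step by step, an idea that goes back to \cite{Pre}. For the sufficiency one must find vertical directions for an arbitrary Carleson sequence. They are supplied by proximal maps, through an estimate from G\'asp\'ar's recent solution of Laczkovich's problem \cite{Gas}.

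Section \ref{sec:prelim} collects auxiliary results. The two halves of Theorem \ref{thm:main} are proved in Sections \ref{sec:construction} and \ref{sec:obstruction}. Section \ref{sec:low} contains the proof of Theorem \ref{thm:low} and Section \ref{sec:zyg} that of Theorem \ref{thm:zyg}. Section \ref{sec:open} lists some questions that remain, among them the case $d\le m<\infty$.

\section{Preliminaries}\label{sec:prelim}

Linear maps carry the Hilbert--Schmidt norm. The quantity $\beta_F(Q)$ is a seminorm in $F$, and $\beta_{F\oplus G}^2=\beta_F^2+\beta_G^2$ for orthogonal sums. By its definition and Poincar\'e's inequality, for every linear map $M$,
\begin{equation}\label{eq:poincare}
\beta_F(Q)^2\lesssim\min\Big\{\ell(Q)^{-2}\fint_Q|F|^2,\ \fint_Q|DF-M|^2,\ \ell(Q)^2\fint_Q|D^2F|^2\Big\}.
\end{equation}

We first dispose of the line, using the damping factor of Jones's interpolation formula \cite{Jon}. Let $(a_Q)$ have Carleson constant $1$ and put
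\[
\rho_Q=a_Q\chi_Q\exp\Big(-\sum_{Q'\subset Q}a_{Q'}^2\chi_{Q'}\Big),\qquad
\psi_Q(x)=\min\Big\{\int_{-\infty}^x\rho_Q,\int_x^\infty\rho_Q\Big\}.
\]
Then $\sum\rho_Q^2\le\int_0^\infty e^{-2t}\,dt$, so $F=(\psi_Q)_Q$ is Lipschitz. Each $\psi_Q$ is $a_Q$-Lipschitz and vanishes at the ends of $Q$, and by Jensen's inequality its maximum is at least $a_Q|Q|/(2e)$. Hence $\beta_F(Q)\gtrsim a_Q$.

From now on $d\ge2$. A map $v\colon\R^d\to\R^d$ is \emph{firmly nonexpansive} if $|v(x)-v(y)|^2\le\langle v(x)-v(y),x-y\rangle$, or equivalently
\begin{equation}\label{eq:firm}
|v(x)-v(y)|^2+|(x-v(x))-(y-v(y))|^2\le|x-y|^2 .
\end{equation}
Such a map is $1$-Lipschitz, and $\langle v,e\rangle$ is nondecreasing in the direction $e$ for every vector $e$. The next lemma is a reformulation of G\'asp\'ar's estimate for generalised strips \cite[Proposition 3.1]{Gas}. We include a direct proof.

\begin{lemma}\label{lem:collapse}
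Let $E\subset\R^d$ be compact with $|E|>0$. There is a firmly nonexpansive map $v$ such that $|v|\lesssim|E|^{1/d}$ on $\R^d$ and $\dive v\ge1$ almost everywhere in the interior of $E$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball centred at $0$ with $|B|=2|E|$. For a continuous convex function $\psi$ on $B$, let $v_\psi(x)$ be the point $q\in B$ that minimises $\psi(q)+|x-q|^2/2$. Then $q=v_\psi(x)$ if and only if $x-q$ is a subgradient of $\psi$ at $q$. Since subgradients are monotone, $v_\psi$ is firmly nonexpansive.

Let $\mathcal S$ be the set of continuous convex $\psi\ge0$ on $B$ such that $q+\nabla\psi(q)\in E$ for almost every $q$ with $\psi(q)>0$. It contains $0$ and its members are uniformly Lipschitz. For $\psi\in\mathcal S$, almost all of $\{\psi>0\}$ lies in $v_\psi(E)$, which has measure at most $|E|$. So $\psi$ vanishes somewhere. Uniform convergence of convex functions implies almost everywhere convergence of their gradients, and therefore $\mathcal S$ is compact. Choose $\psi\in\mathcal S$ with maximal integral and put $v=v_\psi$.

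Consider the convex function $\phi(p)=\max_{q\in B}(\langle p,q\rangle-\psi(q))$. Let $x$ be an interior point of $E$, $q_0=v(x)$ and $p=x-q_0$. Suppose that $\phi$ is differentiable at $p$. Then the affine function $A(q)=\langle p,q\rangle-\phi(p)$ touches $\psi$ from below only at $q_0$. For small $\eta>0$ the set $\{A+\eta>\psi\}$ is thus a small neighbourhood of $q_0$ in $B$, on which $q+p\in E$. Hence $\max(\psi,A+\eta)$ is in $\mathcal S$ and has a larger integral than $\psi$, a contradiction.

So $\id-v$ maps the interior of $E$ into the null set where $\phi$ is not differentiable. By the area formula, at almost every interior point there is a unit vector $e$ with $Dv\,e=e$. As $\langle Dv\,e',e'\rangle\ge0$ for all $e'$, the trace of $Dv$ is at least $1$ there.
\end{proof}

Our oscillating maps are built from the $1$-Lipschitz map
\[
\Gamma(u)=(\cos u_1,\sin u_1,\dots,\cos u_d,\sin u_d),\qquad u\in\R^d .
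\]

\begin{lemma}\label{lem:torus}
There is $c_0=c_0(d)>0$ with the following property. If $Q$ has side $\ell$ and $v\colon Q\to\R^d$ is $1$-Lipschitz with $\fint_Q\dive v\ge1$, then $G=\ell\,\Gamma(v/\ell)$ satisfies $\beta_G(Q)\ge c_0$.
\end{lemma}

\begin{proof}
Adding a constant to $v$ changes $G$ by a rotation, so we may assume $Q=Q_0$ and $v(0)=0$. These maps $v$ form a compact set in the uniform norm, and none of them is constant. Since $\Gamma$ is locally injective, $\Gamma\circ v$ is a nonconstant map into a sphere, and so it is not affine. The claim follows by compactness.
\end{proof}

The remaining tools serve for the negative results. Let $F\colon\R^d\to\ell^2$ be $1$-Lipschitz. Put $M_Q=\fint_QDF$, so that $|M_Q|^2\le d$. Let $F_\delta=F*\varphi_\delta$, where $\varphi_\delta$ is a standard non-negative mollifier supported in $B(0,\delta)$ and $\delta<1/4$. Let $Q_0^\delta$ be the set of points of $Q_0$ at distance more than $\delta$ from its boundary. We have $\int_{Q_0}DF_\delta=M_{Q_0}+O(\delta)$ and $|Q_0\setminus Q_0^\delta|\lesssim\delta$. Expanding the square, we see that for each orthogonal projection $\Pi$ of $\R^d$ there is $x\in Q_0^\delta$ such that
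\begin{equation}\label{eq:gain}
|DF_\delta(x)\Pi|^2\ge|M_{Q_0}\Pi|^2+\int_{Q_0}|(DF_\delta-M_{Q_0})\Pi|^2-C\delta .
\end{equation}

Such a gain can be passed on to thin slabs. For a unit vector $\nu$, let $\Pi_\nu$ be the projection onto $\nu^\perp$, and put
\[
U(\nu,\eta,\rho)=\{z\in\R^d:\langle z,\nu\rangle/\eta\in\Z+[0,\rho)\},\qquad \eta>0,\ 0<\rho<1 .
\]

\begin{lemma}\label{lem:slabs}
Let $\sigma$ be a power of $2$, and assume that $\eps=\eta/\delta+\sigma/(\rho\eta)$ is smaller than a dimensional constant. For each $x\in Q_0^\delta$ there is $P\in\cD$ of side $\sigma$ that meets $U=U(\nu,\eta,\rho)$ and satisfies
\[
|M_P\Pi_\nu|^2\ge|DF_\delta(x)\Pi_\nu|^2-C\eps .
\]
\end{lemma}

\begin{proof}
Let $w_0(z)=\varphi_\delta(x-z)$ and $w=w_0\chi_U/\rho$. We can write $\chi_U/\rho-1=\partial_\nu h$, where $h$ depends only on $\langle z,\nu\rangle$ and $|h|\le\eta$. One integration by parts gives $\int w=1+O(\eta/\delta)$. For a unit vector $e\perp\nu$, two integrations by parts give
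\[
\int(w-w_0)\,\partial_eF=\int h\,\partial_\nu\big[(F-F(x))\,\partial_ew_0\big]=O(\eta/\delta).
\]
The total variation of $w$ is $O(1/(\rho\eta))$. Replacing $w$ by its means on the dyadic cubes $P$ of side $\sigma$ therefore changes it by $O(\sigma/(\rho\eta))$ in $L^1$. Hence
\[
\sum_P\Big(\int_Pw\Big)M_P\Pi_\nu=DF_\delta(x)\Pi_\nu+O(\eps).
\]
The weights are non-negative, add up to $1+O(\eps)$, and vanish unless $P$ meets $U\cap Q_0$. The lemma follows.
\end{proof}

\section{The Construction}\label{sec:construction}

The positive half of Theorem \ref{thm:main} reduces to finitely many generations.

\begin{prop}\label{prop:finite}
Let $n\ge n_0(d)$ and $L=n^{s_d}\log n$. Let $(a_Q)$ have Carleson constant $1$ and vanish unless $n/2<k(Q)\le n$. Then there is a map $F$ from $\R^d$ to a Euclidean space with $\Lip F\lesssim L$ and $\beta_F(Q)\ge a_Q$ for all $Q\in\cD$.
\end{prop}

\begin{proof}
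Let $\eps=2^{-p}$, where $p$ is the integer with $n^2\le2^p<2n^2$. We assume throughout that $n$ is large, and in particular that $2p<n/2$.

\medskip\noindent\emph{Step 1: good cubes.}
We average over translated grids as in \cite{GJ,NS}, and use good cubes as in \cite{NTV}. Given $\alpha\in Q_0$, the \emph{grid cubes} are the cubes $\alpha+2^{-l}(z+Q_0)$ with $l\ge0$ and $z\in\Z^d$. Call a cube $Q\in\cD$ with $a_Q>0$ \emph{good} if $\dist(Q,\partial S)\ge\eps\ell(S)$ for all grid cubes $S$ with $k(S)\le k(Q)-2p$. For uniformly distributed $\alpha$, this fails with probability at most $3d\eps n\le1/2$.

It is enough to construct, for each $\alpha$, a map that works for the good cubes. Indeed, only finitely many sets of good cubes occur, say with probabilities $\pi_j$. If $F^{(j)}$ is a map for the $j$th set, then $\bigoplus_j\sqrt{2\pi_j}\,F^{(j)}$ works for all cubes.

So fix $\alpha$, and let $Q$ always denote a good cube. For a grid cube $S$, write $Q\Subset S$ if $Q\subset S$ and $k(Q)\ge k(S)+2p$. Since $2n\eps^2<\eps/2$, goodness gives the following fact.
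\begin{itemize}
\item[(G)] Let $k(Q)\ge k(S)+2p$, and suppose that the closed $2n\ell(Q)$-neighbourhood of $Q$ meets $S$. Then this neighbourhood lies in $S$, at distance more than $\eps\ell(S)/2$ from $\partial S$. In particular $Q\Subset S$.
\end{itemize}

\noindent\emph{Step 2: stopping cubes.}
We define finite families $\cG_0,\cG_1,\dots$ of disjoint grid cubes. Each $P\in\cG_i$ comes with a firmly nonexpansive map $v_P$ such that $\dive v_P\ge1$ almost everywhere on $P$. The family $\cG_0$ consists of the grid cubes of side $1$ that meet $Q_0$, with $v_P=\id$.

Fix $P\in\cG_i$. The objects that follow depend on $P$. If $d\ge3$, call a generation $k$ \emph{early} when $k<k(P)+2p+\sqrt n$. If $d=2$, no generation is early. We write $\sum'$ for sums that omit the early generations. Put
\[
R_k=\begin{cases}n^{1/3}&\text{if }d=2,\\ n&\text{if $d\ge3$ and $k$ is early},\\ 1&\text{otherwise},\end{cases}
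\qquad
\varrho_k(x,y)=|v_P(x)-v_P(y)|+\frac{|x-y|}{R_k}.
\]
For $Q\Subset P$ of generation $k$, let $T_Q$ be the union of the grid cubes of generation $k$ that meet $\{x:\varrho_k(x,Q)\le2^{-k}\}$. This set lies in the $2n\ell(Q)$-neighbourhood of $Q$, and hence in $P$. Its diameter is $O(R_k2^{-k})$ and the oscillation of $v_P$ on it is $O(2^{-k})$. The $j$th component of $v_P$ is nondecreasing in $x_j$, so integration along coordinate lines gives
\[
|T_Q|\le\int_{T_Q}\dive v_P\lesssim R_k^{d-1}|Q| .
\]

Let $\omega_k=\max\{a_Q^2\chi_{T_Q}:Q\Subset P,\ k(Q)=k\}$, with $\omega_k=0$ if there is no such cube. This function takes values in $[0,1]$ and is constant on grid cubes of generation $k$. By (G) and the Carleson condition, every grid cube $S\subset P$ satisfies
\[
\sideset{}{'}\sum_{k>k(S)}\int_S\omega_k\le2p|S|+\sideset{}{'}\sum_{Q\Subset S}a_Q^2|T_Q|\le B|S|,
\]
where $B\simeq n^{1/3}$ if $d=2$ and $B\simeq\log n$ if $d\ge3$. Put $\lambda=4dp(2B+1)$. The \emph{children} of $P$ are the maximal grid cubes $S\subset P$ on which $\sum'_{k\le k(S)}\omega_k>\lambda$. They satisfy $k(P)<k(S)\le n$.

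The children have total measure at most $\eps^{4d}|P|$. To see this, note that in any grid cube $S\subset P$ the maximal cubes $S'$ on which $\sum'_{k(S)<k\le k(S')}\omega_k>2B$ cover at most half of $S$, and that on them this sum is at most $2B+1$. Now iterate $4dp$ times, starting from $P$.

Lemma \ref{lem:collapse}, applied to the closure of the union of the children, gives a map $u_P$ with
\begin{equation}\label{eq:small}
|u_P|\le\eps^3\ell(P).
\end{equation}
If there are no children, put $u_P=0$. Set $v_S=u_P$ for each child $S$, and let $\cG_{i+1}$ be the set of all children of cubes in $\cG_i$. Then $\cG_i$ is empty for $i>n$.

Let $k_i(x)$ be the generation of the cube of $\cG_i$ that contains $x$, and let $k_i(x)=n$ if there is none. This is nondecreasing in $i$. Let $\cB(P)$ be the set of $Q\Subset P$ such that $Q\Subset S$ holds for no child $S$ of $P$. Every good cube belongs to some $\cB(P)$. By (G), if $P\in\cG_i$, $Q\in\cB(P)$ and $x\in T_Q$, then
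\begin{equation}\label{eq:range}
k_i(x)+2p\le k(Q)<k_{i+1}(x)+2p .
\end{equation}

\noindent\emph{Step 3: the oscillating maps.}
Fix $P\in\cG_i$. For $j\ge0$, let $U_{k,j}$ be the union of the cubes $Q\in\cB(P)\cap\cD_k$ with $2^{-j-1}<a_Q\le2^{-j}$. When it is not empty, put
\[
\psi_{P,k,j}(x)=2^{-j-k}\big(1-2^k\varrho_k(x,U_{k,j})\big)_+\,\Gamma\big(2^kv_P(x)\big).
\]
The support of this map is covered by the corresponding sets $T_Q$, and
\begin{equation}\label{eq:psi}
|\psi_{P,k,j}(x)-\psi_{P,k,j}(y)|\lesssim2^{-j}\varrho_k(x,y).
\end{equation}
Let $\Psi_i$ be the orthogonal sum of these finitely many maps over all $P\in\cG_i$, $k$ and $j$.

Let $x\in P$, put $h=k_{i+1}(x)-k_i(x)$, and let $J$ be the set of the $h$ generations allowed by \eqref{eq:range}. By maximality of the children, $\sum'_{k\in J}\omega_k(x)\le\lambda+2p$. We claim that
\begin{equation}\label{eq:costs}
\sum_{k\in J}\omega_k(x)\lesssim L^2,\qquad\sum_{k\in J}\frac{\omega_k(x)}{R_k^2}\lesssim L^2\,\frac hn .
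\end{equation}
For $d=2$ the first sum is $O(n^{1/3}\log n)$ and the second is at most $hn^{-2/3}$. For $d\ge3$ the early generations contribute at most $\sqrt n+1$ to the first sum and $h/n^2$ to the second. The others contribute $O(\log^2n)$ to each sum. They occur only if $h>\sqrt n$, and in that case $\log^2n\le L^2h/n$. This proves \eqref{eq:costs}.

If $x$ is in the support of $\psi_{P,k,j}$, then $k\in J$ and $4^{-j}\le4\omega_k(x)$. So \eqref{eq:psi} and \eqref{eq:costs} give a constant $C_1=C_1(d)$ such that $\widetilde\Psi_i=\Psi_i/(C_1L)$ satisfies
\begin{equation}\label{eq:Psi}
|\widetilde\Psi_i(y)-\widetilde\Psi_i(x)|^2\le|v_P(y)-v_P(x)|^2+\frac hn\,|y-x|^2
\end{equation}
for all $y$ close enough to $x$.

\medskip\noindent\emph{Step 4: gluing.}
For $P\in\cG_i$, take a $4/(\eps\ell(P))$-Lipschitz function $\theta_P\colon P\to[0,1]$ that vanishes within distance $\eps\ell(P)/4$ of $\partial P$ and equals $1$ beyond distance $\eps\ell(P)/2$. Let $\Phi_i=\id-\theta_Pu_P$ on each $P\in\cG_i$, and $\Phi_i=\id$ elsewhere. By \eqref{eq:small}, $\Phi_i$ maps each $P\in\cG_i$ into itself, so $k_i\circ\Phi_i=k_i$. Write
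\[
\Lip(G,x)=\limsup_{y\to x}\frac{|G(y)-G(x)|}{|y-x|}.
\]
Since $\id-tu_P$ is $1$-Lipschitz for $0\le t\le1$, \eqref{eq:small} gives $\Lip(\Phi_i,x)\le1+4\eps^2$ everywhere. Define
\[
F_0=\widetilde\Psi_0,\qquad F_1=\widetilde\Psi_1,\qquad F_i=(F_{i-2}\circ\Phi_{i-1})\oplus\widetilde\Psi_i\quad(2\le i\le n).
\]
We show by induction that
\begin{equation}\label{eq:induction}
\Lip(F_i,x)^2\le\exp\big(8i\eps^2+k_{i+1}(x)/n\big),\qquad x\in\R^d .
\end{equation}
For $i=0,1$ this follows from \eqref{eq:Psi}. Let $i\ge2$ and put $W=\exp(8(i-2)\eps^2+k_{i-1}(x)/n)$. Then $W\ge1$ and $\Lip(F_{i-2},\Phi_{i-1}(x))^2\le W$. If $x$ is outside the support of $\Psi_i$, then $\Lip(F_i,x)^2\le W(1+4\eps^2)^2$, which is enough. Otherwise $x\in T_Q$ for some $Q\in\cB(P)$ with $P\in\cG_i$. By (G), applied to the cube of $\cG_{i-1}$ that contains $P$, we have $\Phi_{i-1}=\id-v_P$ near $x$. Now \eqref{eq:firm} and \eqref{eq:Psi} yield
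\[
\Lip(F_i,x)^2\le W+h/n\le We^{h/n},
\]
and \eqref{eq:induction} follows. Hence $F=C_1L(F_{n-1}\oplus F_n)$ has Lipschitz constant $O(L)$.

Finally, let $P\in\cG_i$ and $Q\in\cB(P)$, with $k=k(Q)$ and $2^{-j-1}<a_Q\le2^{-j}$. One of the components of $F$ is $\psi_{P,k,j}\circ X$, where $X=\Phi_{i+1}\circ\Phi_{i+3}\circ\cdots$ is a finite, possibly empty, composition. A point $x\in Q$ that lies in no cube of $\cG_{i+1}$ is fixed by $X$. If $x\in S\in\cG_{i+1}$, then all the factors map $S$ into itself, and $\Phi_{i+1+2r}$ moves its points by at most $4^{-r}\eps^3\ell(S)$. By \eqref{eq:range}, $\ell(Q)>\eps^2\ell(S)$. Thus $|X-\id|\le2\eps\ell(Q)$ on $Q$. On $Q$ we also have $\psi_{P,k,j}=2^{-j-k}\Gamma(2^kv_P)$, so Lemma \ref{lem:torus} and \eqref{eq:psi} give
\[
\beta_F(Q)\ge2^{-j}(c_0-C\eps)\ge c_0a_Q/2 .
\]
Multiplying $F$ by $2/c_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
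Let $s>s_d$, and assume that $(a_Q)$ has Carleson constant $1$. For each power of two $n\ge n_0$, apply Proposition \ref{prop:finite} to the generations $n/2<k\le n$ and multiply the resulting map by $(n/2)^{-s}$. For each of the finitely many remaining generations take $c_0^{-1}2^{-k}\Gamma(2^kx)$. Subtract constants so that all these maps vanish at the origin. Their Lipschitz constants are square summable, and their orthogonal sum is the required map.
\end{proof}

\section{The Obstruction}\label{sec:obstruction}

Write $x=(y,t)\in\R^{d-1}\times\R$. Let $q=1$ if $d=2$ and $q=2$ if $d\ge3$. For $R=2^r$ with $r\ge2$, put
\[
K=R^q,\qquad\gamma=\begin{cases}R^2&\text{if }q=1,\\R^2\log R&\text{if }q=2.\end{cases}
\]
For $k\ge r$, let $Z_k$ be the set of centres of the dyadic subcubes of $[0,1)^q$ of side $R2^{-k}$. These sets are pairwise disjoint. For $z\in Z_k$ put $I_z=z+[0,2^{-k})^q$, and let $A_k=\bigcup_{z\in Z_k}I_z$. Then $|A_k|=1/K$. Let $\cA_k$ be the set of cubes of $\cD_k$ contained in $A_k\times[0,1)^{d-q}$.

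\begin{lemma}\label{lem:trace}
For $u\in W^{1,2}((0,1)^q)$ and $j\ge r$,
\[
\sum_{k=r}^j4^k\fint_{A_k}|u|^2\lesssim4^j\int|u|^2+\gamma\int|\nabla u|^2 .
\]
\end{lemma}

\begin{proof}
Let $b=R2^{-j-1}$. The terms with $2^{-k}>b$ add up to at most $Cb^{-2}K\int|u|^2$, which is enough because $K\le R^2$. For the other values of $k$, and $z\in Z_k$, put $B_z=z+[0,b)^q\supset I_z$. All these points $z$ lie in $b\Z^q$, so the cubes $B_z$ are pairwise disjoint and contained in $[0,1)^q$. We have
\begin{equation}\label{eq:cap}
\fint_{I_z}|u|^2\lesssim\fint_{B_z}|u|^2+\kappa\int_{B_z}|\nabla u|^2,
\end{equation}
with $\kappa=b$ if $q=1$ and $\kappa=\log R$ if $q=2$. For $q=1$ this follows from the fundamental theorem of calculus. For $q=2$ it follows from Poincar\'e's inequality on $I_z$ and the Riesz potential estimate
\[
\Big|\fint_{I_z}u-\fint_{B_z}u\Big|\lesssim\int_{B_z}\frac{|\nabla u(w)|}{|w-z|+2^{-k}}\,dw\lesssim\Big(\log R\int_{B_z}|\nabla u|^2\Big)^{1/2},
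\]
where we used $2^kb\le R$. Since
\[
4^k\fint_{A_k}|u|^2=K2^{(2-q)k}\sum_{z\in Z_k}\fint_{I_z}|u|^2,
\]
we multiply \eqref{eq:cap} by $K2^{(2-q)j}$ and sum over all $z$. It remains to note that $K2^{(2-q)j}b^{-q}\simeq4^j$ and $K2^{(2-q)j}\kappa\simeq\gamma$.
\end{proof}

The point of the next lemma is that the vertical derivative carries no large factor.

\begin{lemma}\label{lem:aniso}
Every Lipschitz map $G\colon Q_0\to\ell^2$ satisfies
\[
K\sum_{k\ge r}\sum_{Q\in\cA_k}\beta_G(Q)^2|Q|\lesssim\int_{Q_0}|\partial_tG|^2+\gamma\int_{Q_0}|D_yG|^2 .
\]
\end{lemma}

\begin{proof}
Both sides add over coordinates, so we may take $G$ real valued. By density in $W^{1,2}$ we may take it to be a finite sum of multiples of
\[
\cos(\pi\xi_1y_1)\cdots\cos(\pi\xi_{d-1}y_{d-1})\cos(\pi\tau t),
\]
with non-negative integers $\xi_i$ and $\tau$. These terms are orthogonal, and so are their derivatives of any fixed multi-index. If $c_{\xi,\tau}$ is the $L^2$ norm of a term, the right side is comparable to $\sum(\tau^2+\gamma|\xi|^2)c_{\xi,\tau}^2$. We may treat the terms with $\tau\le|\xi|$ and those with $\tau>|\xi|$ separately.

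Suppose that $\tau\le|\xi|$ in all terms. Splitting $G$ at $|\xi|=2^k$ and using \eqref{eq:poincare}, we get
\[
\sum_{Q\in\cD_k}\beta_G(Q)^2|Q|\lesssim\sum_{\xi,\tau}\min(4^k,4^{-k}|\xi|^4)\,c_{\xi,\tau}^2 .
\]
The sum over $k$ is at most $C\sum|\xi|^2c_{\xi,\tau}^2$. This is enough because $K\le\gamma$.

Suppose now that $\tau>|\xi|$ in all terms. Write $G=\sum_\tau g_\tau(y)\cos(\pi\tau t)$, and split it as $G_k^-+G_k^+$ according to whether $\tau\le2^k$ or $\tau>2^k$. Apply \eqref{eq:poincare}, and then Lemma \ref{lem:trace} with $j=k$ to $D^2G_k^-$ in the first $q$ variables. This gives
\begin{align*}
K\sum_{Q\in\cA_k}\beta_{G_k^-}(Q)^2|Q|&\lesssim4^{-k}\int|D^2G_k^-|^2+\gamma\,16^{-k}\int|D_yD^2G_k^-|^2\\
&\lesssim\sum_{|\xi|<\tau\le2^k}\big(4^{-k}\tau^4+\gamma\,16^{-k}\tau^4|\xi|^2\big)c_{\xi,\tau}^2,
\end{align*}
whose sum over $k$ has the required bound. For $G_k^+$ we use \eqref{eq:poincare} and orthogonality in $t$:
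\[
K\sum_{k\ge r}\sum_{Q\in\cA_k}\beta_{G_k^+}(Q)^2|Q|\lesssim\sum_\tau\sum_{k\ge r,\ 2^k<\tau}4^k\fint_{A_k\times[0,1)^{d-1-q}}|g_\tau|^2 .
\]
By Lemma \ref{lem:trace} this is at most $C\sum_\tau\int(\tau^2|g_\tau|^2+\gamma|\nabla g_\tau|^2)$, as required.
\end{proof}

Let $\cA(R)=\bigcup_{k=r}^{r+K-1}\cA_k$. The measures of its cubes add up to $1$, and
\begin{equation}\label{eq:block}
\sum_{Q\in\cA(R),\ Q\subset S}|Q|\le3|S|,\qquad S\in\cD .
\end{equation}
Indeed, if $S\in\cD_l$, then $\cA_k$ covers a proportion $1/K$ of $S$ for $k\ge l+r$, and a proportion at most $2^{l-k}$ for $l\le k<l+r$.

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
It suffices to construct $\cF$, because by \eqref{eq:liminf} its indicator shows that no $s\le s_d$ is admissible. Write $s=s_d$. Take $k_1$ large and $\cP_1=\cD_{k_1}$. Given $\cP_i\subset\cD_{k_i}$, let $R_i$ be the least power of $2$ such that
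\[
K_i=R_i^q\ge k_i^{2s}\log\log k_i,
\]
and let $k_{i+1}=k_i+5K_i$. Then $k_{i+1}\le2k_i$. By the choice of $s_d$, the corresponding number $\gamma_i$ satisfies, for both values of $q$,
\begin{equation}\label{eq:gamma}
k_i^{2s}\gamma_i\lesssim k_i\log k_i\,\log\log k_i .
\end{equation}
Identify each $P\in\cP_i$ with $Q_0$ by a translation and a dilation. Under this identification, put the cubes of $\cA(R_i)$ into $\cF$, and put into $\cP_{i+1}$ the dyadic cubes of side $2^{-5K_i}$ that meet $U(e_d,2^{-4K_i},1/2)$, where $e_d$ is the vertical unit vector. The latter cubes fill exactly half of $P$.

The family $\cF$ is Carleson. Indeed, let $k_i\le k(S)<k_{i+1}$. No cube from a stage before the $i$th lies in $S$. The $i$th stage contributes at most $3|S|$ by \eqref{eq:block}, and stage $i+1+j$ contributes at most $2^{-j}|S|$ for $j\ge0$. The case $k(S)<k_1$ follows by subdivision.

Suppose that $F$ is $1$-Lipschitz and that \eqref{eq:liminf} fails. From here on, constants may depend on $F$. Let $i$ be large and $P\in\cP_i$. Rescale the domain and the target so that $P$ becomes $Q_0$, which preserves $\beta$ numbers and derivatives. Put $\delta=2^{-3K_i}$ and $\Pi=\Pi_{e_d}$. The cubes of $\cA(R_i)$ have side at least $2^{-2K_i}$, so they satisfy
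\[
\beta_{F_\delta}(Q)\ge\beta_F(Q)-2^{-K_i}\gtrsim k_i^{-s}.
\]
Lemma \ref{lem:aniso}, applied to $G(x)=F_\delta(x)-M_P\Pi x$, gives
\[
K_ik_i^{-2s}\lesssim1+\gamma_i\int_{Q_0}|(DF_\delta-M_P)\Pi|^2 .
\]
The left side tends to infinity with $i$, so the term $1$ can be dropped. By \eqref{eq:gain} and Lemma \ref{lem:slabs}, there is $P'\in\cP_{i+1}$ such that
\[
|M_{P'}\Pi|^2-|M_P\Pi|^2\ge\frac{cK_i}{k_i^{2s}\gamma_i}-C2^{-K_i}\gtrsim\frac{k_{i+1}-k_i}{k_i\log k_i\,\log\log k_i},
\]
where we used \eqref{eq:gamma} and $K_i\ge k_i^{1/3}$. Repeat the argument with $P'$, and so on. The increments have an infinite sum, which contradicts the bound $|M_Q|^2\le d$.
\end{proof}

\section{Targets of Small Dimension}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:low}, necessity]
Take $k_1$ large and $\cP_1=\cD_{k_1}$. Given $\cP_i\subset\cD_{k_i}$, let $N$ be the power of $2$ with $k_i^2\le N<2k_i^2$, and take a $1/N$-net $\mathcal N$ of the unit sphere with $O(N^{d-1})$ points. Identify each $P\in\cP_i$ with $Q_0$, and put into $\cP_{i+1}$ the dyadic cubes of side $N^{-d-3}$ that meet $U(\nu,N^{-2},N^{-d})$ for some $\nu\in\mathcal N$. They fill a proportion $O(1/N)$ of $P$, which is at most $1/2$. So $\bigcup_i\cP_i$ is a Carleson family. Also $k_{i+1}-k_i\simeq\log k_i$, and therefore $\sum1/k_i=\infty$.

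Suppose that $F\colon\R^d\to\R^m$ is $1$-Lipschitz and that $\beta_F(P)\ge ck_i^{-1/2}$ for all $P\in\cP_i$ and all large $i$, where $c>0$. Rescale such a cube $P$ to $Q_0$ and put $\delta=1/N$. By \eqref{eq:poincare} and \eqref{eq:gain}, there is $x\in Q_0^\delta$ with $|DF_\delta(x)|^2\ge|M_P|^2+c'/k_i$, where $c'>0$ depends only on $c$ and $d$. Since $m<d$, the linear map $DF_\delta(x)$ has a nontrivial kernel. So some $\nu\in\mathcal N$ satisfies $|DF_\delta(x)\nu|\le1/N$, and then $|DF_\delta(x)\Pi_\nu|^2\ge|DF_\delta(x)|^2-N^{-2}$. Lemma \ref{lem:slabs} gives $P'\in\cP_{i+1}$ with
\[
|M_{P'}|^2\ge|M_P|^2+\frac{c'}{k_i}-\frac CN\ge|M_P|^2+\frac{c'}{2k_i}.
\]
Iterating, we contradict the bound $|M_Q|^2\le d$.
\end{proof}

For the sufficiency we add increments that are almost orthogonal to the current gradient, a device familiar from Uchiyama's work \cite{Uch}.

\begin{proof}[Proof of Theorem \ref{thm:low}, sufficiency]
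We may assume $1/2<s\le1$. Carleson sequences are bounded, and adding dummy variables does not change $\beta$ numbers. So it is enough to find a Lipschitz function $f\colon\R^2\to\R$ with $\beta_f(Q)\ge c\,k(Q)^{-s}$ on all dyadic squares with $k(Q)\ge1$.

Let $b\ge4$ and $j_0$ be large, and put $r_j=b^{-j}$. Take a smooth $\zeta\ge0$ supported in $(-1,1)^2$ whose integer translates add up to $1$. Let $c_z\in\{1,2,3,4\}$ label the class of $z\in\Z^2$ modulo $2\Z^2$. For $j\ge j_0$ define recursively $f_j=\sum_{j_0\le i<j}\psi_i$ and
\[
\psi_j(x)=j^{-s}r_j\sum_{z\in\Z^2}\zeta\Big(\frac x{jr_j}-z\Big)\sin\frac{c_z\langle\nu_{j,z},x\rangle}{r_j},
\]
where $\nu_{j,z}$ is a unit vector orthogonal to $\nabla f_j(jr_jz)$. Then $|D^l\psi_j|\lesssim j^{-s}r_j^{1-l}$ for $l=0,1,2$, with absolute constants. We shall use that $i^{-s}\le(1+|i-j|)j^{-s}$.

On the support of the $z$th term, the oscillation of $\nabla f_j$ is at most
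\[
C\sum_{i<j}i^{-s}\min(1,jb^{i-j})\lesssim j^{-s}\log^2j,
\]
so the same bound holds there for $|\langle\nabla f_j,\nu_{j,z}\rangle|$. The terms of $\nabla\psi_j$ in which $\zeta$ is differentiated are $O(j^{-1-s})$. Hence
\[
|\nabla f_{j+1}|^2\le|\nabla f_j|^2+Cj^{-2s}\log^2j+Cj^{-1-s}|\nabla f_j| .
\]
As $s>1/2$, the gradients stay bounded, and $f=\sum\psi_j$ is Lipschitz.

Let $Q$ be a square of side $r_j$. After rescaling $Q$ to the unit square, $\psi_j/(j^{-s}r_j)$ differs by $O(1/j)$ from a function
\[
\sum_{l=1}^4\lambda_l\sin(l\langle\nu_l,u\rangle+\theta_l),\qquad\lambda_l\ge0,\quad\sum_l\lambda_l=1,\quad|\nu_l|=1 .
\]
These functions form a compact set. None of them is affine, because the summands are eigenfunctions of the Laplacian with distinct nonzero eigenvalues. So $\beta_{\psi_j}(Q)\ge c_1j^{-s}$ for $j\ge j_0$, with absolute constants $c_1>0$ and $j_0$. By \eqref{eq:poincare},
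\[
\sum_{i\ne j}\beta_{\psi_i}(Q)\lesssim\sum_{i\ne j}i^{-s}b^{-|i-j|}\lesssim j^{-s}/b .
\]
For a large absolute constant $b$ we get $\beta_f(Q)\ge c_1j^{-s}/2$. Finally, every dyadic square of generation $k\ge1$ contains a square of side $r_j\simeq2^{-k}$ with $j_0\le j\lesssim k$. This gives the claim.
\end{proof}

\section{An Application to the Zygmund Class}\label{sec:zyg}

Let $\psi$ be a Meyer wavelet on $\R^d$. It is a real Schwartz function whose Fourier transform has compact support away from the origin, and the functions $2^{kd/2}\psi(2^kx-z)$, with $k\in\Z$ and $z\in\Z^d$, are orthonormal. For $Q=x_Q+\ell(Q)Q_0$ put
\[
\psi_Q(x)=\psi\Big(\frac{x-x_Q}{\ell(Q)}\Big),\qquad c_Q(g)=\ell(Q)^{-d-1}\int g\,\psi_Q .
\]
We use two standard facts (see \cite{Mey,FJW}). First, $|c_Q(g)|\lesssim\|g\|_*$. Second, $\sum a_Q\ell(Q)\psi_Q\in\IBMO$ for every Carleson sequence $(a_Q)$.

\begin{proof}[Proof of Theorem \ref{thm:zyg}]
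Let $\cF$ be the family from Section \ref{sec:obstruction}. For $Q\in\cF\cap\cD_k$, let $Q'$ be the dyadic cube of generation $k+1+\lfloor\log\log k\rfloor$ for which $x_{Q'}$ is the centre of $Q$. The cubes $Q'$ are distinct and form a Carleson family $\cF'$. Indeed, if $Q'\subset S$, then either $Q\subset S$ or $Q$ is an ancestor of $S$, and different ancestors give cubes $Q'$ of different generations. Thus
\[
f=\sum_{Q'\in\cF'}\ell(Q')\psi_{Q'}
\]
belongs to $\IBMO$, and $c_{Q'}(f)=1$ for all $Q'\in\cF'$.

Given Lipschitz functions $g_1,\dots,g_N$, put $F=(g_1,\dots,g_N)$. By \eqref{eq:liminf} there are $Q_i\in\cF$, of generations $n_i\to\infty$, with $\beta_F(Q_i)\le n_i^{-s_d}$. For fixed $\lambda\ge1$ and large $i$, the concentric dilate $\lambda Q_i'$ lies in $Q_i$, and so
\[
\beta_F(\lambda Q_i')\lesssim(\log n_i)^{1+d/2}\beta_F(Q_i)\longrightarrow0 .
\]
After passing to a subsequence, the uniformly Lipschitz functions
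\[
g_{j,i}(u)=\frac{g_j(x_{Q_i'}+\ell(Q_i')u)-g_j(x_{Q_i'})}{\ell(Q_i')}
\]
therefore converge locally uniformly to affine functions as $i\to\infty$. The transpose $T_j^t$ commutes with translations and dilations, and $T_j^t\psi$ is a Schwartz function with vanishing moments. By dominated convergence,
\[
c_{Q_i'}(T_jg_j)=\int g_{j,i}\,T_j^t\psi\longrightarrow0 .
\]
Hence $c_{Q_i'}(f-\sum T_jg_j)\to1$, and $\|f-\sum T_jg_j\|_*\gtrsim1$. A constant multiple of $f$ has the required property.
\end{proof}

The same argument shows that any $f\in\Lambda_*$ is at distance at least $c\inf_{Q\in\cF'}|c_Q(f)|$ from the Lipschitz functions. So for $d\ge2$ their closure in $\Lambda_*$ obeys a size restriction which the closure of $\IBMO$ does not.

\section{Open Problems}\label{sec:open}

\textbf{1.} For $d\le m<\infty$, our results show that the critical exponent for $\R^m$ lies between $s_d$ and $1/2$. We have not determined it, because the target dimension in Proposition \ref{prop:finite} grows with $n$. Does it equal $s_d$ once $m$ is large?

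\medskip

\textbf{2.} One may replace $k^{-s}$ by an arbitrary decreasing sequence $\varphi_k$. Theorem \ref{thm:main} suggests the condition $\sum\varphi_k^6<\infty$ for $d=2$ and $\sum\varphi_k^4<\infty$ for $d\ge4$. For $d=3$, the logarithm in Lemma \ref{lem:trace} suggests $\sum\varphi_k^4/\log(1/\varphi_k)<\infty$. Our construction loses a factor $\log n$ and does not decide this.

\medskip

\textbf{3.} Which families $\cF\subset\cD$ admit a Lipschitz map with $\beta_F\ge1$ on $\cF$? On the line they are exactly the Carleson families. For $d\ge2$ they form a strictly smaller class, for which we have no geometric description.

\begin{thebibliography}{DES25}

\bibitem[ACP10]{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss. Differentiability of Lipschitz functions, structure of null sets, and other problems. \emph{Proceedings of the ICM 2010}, Vol.~III, 1379--1394.

\bibitem[DES25]{DES} G.~C.~David, S.~Eriksson-Bique and R.~Schul. Coarse and pointwise tangent fields. arXiv:2508.04653.

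\bibitem[DH02]{DH} T.~De Pauw and P.~Huovinen. Points of $\eps$-differentiability of Lipschitz functions from $\R^n$ to $\R^{n-1}$. \emph{Bull. London Math. Soc.} 34 (2002), 539--550.

\bibitem[DR16]{DR} G.~De Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem[Dor85]{Dor} J.~R.~Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem[FS72]{FS} C.~Fefferman and E.~M.~Stein. $H^p$ spaces of several variables. \emph{Acta Math.} 129 (1972), 137--193.

\bibitem[FJW91]{FJW} M.~Frazier, B.~Jawerth and G.~Weiss. \emph{Littlewood--Paley Theory and the Study of Function Spaces}. CBMS 79, American Mathematical Society, 1991.

\bibitem[GJ82]{GJ} J.~B.~Garnett and P.~W.~Jones. BMO from dyadic BMO. \emph{Pacific J. Math.} 99 (1982), 351--371.

\bibitem[G\'as26]{Gas} A.~G\'asp\'ar. Solution of Laczkovich's Lipschitz mapping problem. arXiv:2610.38834.

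\bibitem[HZ26]{HZ} B.~Hu and X.~Zhou. The closure of $H^\infty$ in the Bloch space and a Zygmund analogue. arXiv:2612.09239.

\bibitem[Jon83]{Jon} P.~W.~Jones. $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane. \emph{Acta Math.} 150 (1983), 137--152.

\bibitem[Mey92]{Mey} Y.~Meyer. \emph{Wavelets and Operators}. Cambridge University Press, 1992.

\bibitem[NTV03]{NTV} F.~Nazarov, S.~Treil and A.~Volberg. The $Tb$-theorem on non-homogeneous spaces. \emph{Acta Math.} 190 (2003), 151--239.

\bibitem[NS18]{NS} A.~Nicolau and O.~Soler i Gibert. Approximation in the Zygmund class. arXiv:1809.11126.

\bibitem[Orp18]{Orp} T.~Orponen. An integralgeometric approach to Dorronsoro estimates. arXiv:1811.01702.

\bibitem[Pre90]{Pre} D.~Preiss. Differentiability of Lipschitz functions on Banach spaces. \emph{J. Funct. Anal.} 91 (1990), 312--345.

\bibitem[PS15]{PS} D.~Preiss and G.~Speight. Differentiability of Lipschitz functions in Lebesgue null sets. \emph{Invent. Math.} 199 (2015), 517--559.

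\bibitem[SS20]{SS} E.~Saksman and O.~Soler i Gibert. Approximation in the Zygmund and H\"older classes on $\R^n$. arXiv:2009.09752.

\bibitem[Str80]{Str} R.~S.~Strichartz. Bounded mean oscillation and Sobolev spaces. \emph{Indiana Univ. Math. J.} 29 (1980), 539--558.

\bibitem[Uch82]{Uch} A.~Uchiyama. A constructive proof of the Fefferman--Stein decomposition of $\BMO(\R^n)$. \emph{Acta Math.} 148 (1982), 215--241.

\end{thebibliography}

\end{document}
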